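\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}

\renewcommand\theenumi{\textup{(\roman{enumi})}}
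\renewcommand\labelenumi{\theenumi}

\title[Symmetric groups and rationally connected threefolds]
{Symmetric groups acting on rationally connected threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}
The space Cremona group $\Cr_3(\CC)$ contains the symmetric group $\Sym_6$,
which acts, for instance, on a smooth quadric threefold. Prokhorov showed that it
contains no larger symmetric group, and he settled the same question for all
rationally connected threefolds. We give a short direct proof of his result.

\begin{proposition}[{\cite[Proposition~1.1]{P:Sym}}]
\label{main}
Let $Y$ be a rationally connected threefold, and let $X_6'\subset\PP^6$ be the
smooth threefold
\begin{equation}
\label{eq:X6}
\sum_{i=1}^7 x_i=\sum_{i=1}^7 x_i^2=\sum_{i=1}^7 x_i^3=0,
\end{equation}
on which $\Sym_7$ acts by permuting the coordinates.
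\begin{enumerate}
\item
\label{main:a}
If $\Bir(Y)$ contains $\Sym_n$, then $n\le 7$.
\item
\label{main:b}
Every embedding $\Sym_7\subset\Bir(Y)$ comes from an equivariant birational map
$Y\dashrightarrow X_6'$. In fact, up to equivariant isomorphism, $X_6'$ is the
only three-dimensional $\Sym_7$-Mori fiber space with rationally connected base.
\end{enumerate}
Since $X_6'$ is irrational \cite{Beauville}, the group $\Cr_3(\CC)$ contains no
$\Sym_n$ with $n\ge 7$.
\end{proposition}

The proof in \cite{P:Sym} starts from the classification of actions of simple
groups \cite[Theorem~1.5]{P:simple}. It adds a study of non-Gorenstein points, a
theorem on planes in Fano threefolds, and a second minimal model program, run for
$\Alt_7$. Another route indicated there, through \cite[Theorem~4.3]{BCDP}, depends
on the same classification, as does the recent work \cite{Fuentes} on almost
simple groups.

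We use no earlier result on groups acting on threefolds, apart from the general
equivariant minimal model program. The main idea is to count quadrics. A
Gorenstein Fano threefold with $h^0(-K_X)=N$ has $h^0(-2K_X)=5N-10$. On the other
hand, an irreducible $\Sym_7$-invariant variety spanning a faithful
representation of dimension $N\le 13$ imposes more than $5N-10$ conditions on
quadrics, unless $N=6$ (Lemma~\ref{lem:count}). This elementary estimate replaces
the study of invariant anticanonical divisors and the analysis of the genera one
by one. For $N=6$ a similar count produces the equations \eqref{eq:X6}.

The reduction to Fano threefolds, and the idea of comparing the number of
singular points with the lengths of orbits, are taken from
\cite{P:simple,P:Sym}. Like the earlier proofs, ours relies on Namikawa's
smoothing and on the list of smooth Fano threefolds. They are needed only in
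Lemma~\ref{lem:degree}, to exclude $-K_X^3\ge 22$. The separate partial result on
$\Sym_6$ in \cite[Proposition~1.2]{P:Sym} is neither used nor reproved here.

\section{Preliminaries}
The ground field is $\CC$.

\begin{notation}
\begin{itemize}
\item
$G:=\Sym_7$, and $A:=\Alt_7$ is its alternating subgroup.
\item
$p_k:=x_1^k+\dots+x_7^k$, and $W:=\langle x_1,\dots,x_7\rangle/\langle p_1\rangle$
is the standard representation of $G$.
\item
A \emph{Fano threefold} is a projective threefold $X$ with terminal singularities
and ample $-K_X$. We write $\rho(X):=\rk\Pic(X)$.
\end{itemize}
\end{notation}

\begin{lemma}[see \cite{atlas}, \cite{James}]
\label{lem:groups}
\begin{enumerate}
\item
\label{groups:min}
For $n\ge 6$, a non-trivial representation of $\Alt_n$ has dimension at least $n-1$.
\item
\label{groups:small}
The irreducible representations of $G$ of dimension less than $14$ are
$\mathbf 1$, $\sgn$, $W$ and $W\otimes\sgn$. Those of dimension $14$ remain
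irreducible on $A$, and their characters vanish on $7$-cycles. One of them is the
Specht module $W_{14}$, spanned by the polynomials $(x_i-x_j)(x_k-x_l)$ with
$i,j,k,l$ distinct.
\item
\label{groups:lift}
For $N\le 7$, every homomorphism $G\to\PGL_N(\CC)$ lifts to $\GL_N(\CC)$.
\item
\label{groups:index}
A subgroup of index at most $20$ in $G$ contains a conjugate of $\Alt_6$.
\end{enumerate}
\end{lemma}

The remaining facts of this section involve no group. For a Gorenstein Fano
threefold $X$, put $N:=h^0(-K_X)$. The Riemann--Roch formula and
Kawamata--Viehweg vanishing give
\begin{equation}
\label{eq:RR}
-K_X^3=2N-6,\qquad h^0(-2K_X)=5N-10,\qquad h^0(-3K_X)=14N-35.
\end{equation}

\begin{theorem}[\cite{Shin}, \cite{Fujita}]
\label{thm:Bs}
Let $X$ be a Gorenstein Fano threefold. The base locus of $|-K_X|$ is empty, a
point, or a smooth rational curve. If $-K_X^3\ge 22$ and $-K_X\sim rH$ with $H$
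Cartier and $r\ge 2$, then $H$ is very ample.
\end{theorem}

\begin{theorem}[{\cite[Theorems~11 and~13]{Namikawa}, \cite{JR}}]
\label{thm:smoothing}
A Gorenstein Fano threefold $X$ deforms to a smooth Fano threefold $X_t$. There
is an isomorphism $\Pic(X)\simeq\Pic(X_t)$ preserving the canonical class and
intersection numbers, and
\begin{equation}
\label{eq:Sing}
|\Sing(X)|\le 20-\rho(X_t)+h^{1,2}(X_t).
\end{equation}
\end{theorem}

The next statement is read off from the Iskovskikh and Mori--Mukai lists.

\begin{theorem}[{\cite[Chapters~4 and~12]{IP99}, \cite{MM}}]
\label{thm:list}
A smooth Fano threefold $X$ with $-K_X^3\ge 22$ satisfies one of the following:
\begin{enumerate}
\item
\label{list:index}
$\rho(X)=1$, and $X$ is $\PP^3$, a quadric, or a del Pezzo threefold of degree
$3$, $4$ or $5$;
\item
\label{list:blowup}
$-K_X^3=22$, and $X$ is the blowup of $\PP^3$ along the intersection of a quadric
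and a cubic;
\item
\label{list:rho}
$\rho(X)\ge 2$ and $h^{1,2}(X)\le\rho(X)$; if $\rho(X)\ge 6$, then $X$ is the
product of $\PP^1$ and a del Pezzo surface;
\item
\label{list:22}
$\rho(X)=1$, $h^{1,2}(X)=0$, and $|-K_X|$ embeds $X$ in $\PP^{13}$ as an
intersection of quadrics.
\end{enumerate}
\end{theorem}

\section{Main reduction}
The statements of this section are known (see \cite{P:simple,P:Sym}, and
\cite[Lemma~B.2]{CS} for Lemma~\ref{lem:fixed}). We include short proofs.

\begin{lemma}
\label{lem:fibration}
A threefold $X$ with a faithful action of $A$ has no equivariant fibration
$X\to Z$ with $0<\dim Z<3$ whose base and general fiber are rationally connected.
\end{lemma}

\begin{proof}
The base and the general fiber would be rational curves or surfaces. The simple
group $A$ is not a subgroup of $\Cr_2(\CC)$ \cite{DI}. So it would act trivially
on $Z$, and then trivially on the general fiber.
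\end{proof}

\begin{lemma}
\label{lem:fixed}
A faithful action of $\Alt_6$ on a terminal threefold $X$ has no fixed points.
Hence every orbit of a faithful action of $G$ on $X$ has at least $21$ points.
\end{lemma}

\begin{proof}
Let $P$ be a fixed point, of index $r\ge 1$. The perfect group $\Alt_6$ acts
trivially on the fiber of $\mathcal O_X(rK_X)$ at $P$. By averaging, this sheaf
has an invariant generator near $P$. The action lifts to the index one cover
defined by that generator, and fixes the unique point over $P$. This point is
smooth or a hypersurface singularity \cite{Reid}. Its Zariski tangent space is
therefore a faithful representation of $\Alt_6$ of dimension at most $4$,
contrary to Lemma~\ref{lem:groups}\ref{groups:min}. The second assertion follows
by Lemma~\ref{lem:groups}\ref{groups:index}.
\end{proof}

\begin{corollary}
\label{cor:Gor}
Let $G$ act faithfully on a Fano threefold $X$. Then $X$ is Gorenstein, $|-K_X|$
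defines a finite morphism, and the natural representation of $G$ on
$H^0(X,-K_X)$ is faithful.
\end{corollary}

\begin{proof}
By \cite{KMMT}, the indices $r$ in the basket of $X$ satisfy
$\sum(r-1/r)\le 24$. So $X$ has at most $16$ non-Gorenstein points, and by
Lemma~\ref{lem:fixed} it has none. By Theorem~\ref{thm:Bs}, the group $A$ fixes
the base locus of $|-K_X|$ pointwise, so this locus is empty. The anticanonical
morphism is finite because $-K_X$ is ample. Its image spans $\PP^{N-1}$, and so
has degree at least $N-3$. By \eqref{eq:RR} the morphism has degree at most $2$
onto the image, so $A$ cannot act trivially there.
\end{proof}

\section{Counting quadrics}
The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:count}
Let $V$ be a faithful representation of $G$ of dimension $N$, all of whose
irreducible summands have dimension less than $14$. Let $R=\bigoplus R_m$ be the
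homogeneous coordinate ring of an irreducible invariant subvariety spanning
$\PP(V^\vee)$. Then $N\ge 6$ and
\[
\dim R_2\ge 5N-10.
\]
The inequality is strict if $N>6$.
\end{lemma}

\begin{proof}
As a representation of $A$, we have $R_1=V\simeq T\oplus W^{\oplus b}$, where $T$
is trivial of dimension $a\ge 0$, and $b\ge 1$. Put $U:=\Hom_A(W,R_1)$, so that
$\dim U=b$. For $u\in U$ write $u_i:=u(x_i)$ and $u_{ij}:=u_i-u_j$. A non-zero
$u$ is injective, so it satisfies $u_{ij}\ne 0$ for $i\neq j$, and
$u_1+u_2\notin T$.

We bound the multiplicities of $W_{14}$ and $W$ in $R_2$ by the argument of
Hopf's lemma on bilinear maps: if the kernel of a linear map meets a closed cone
of dimension $k$ only at the origin, then the map has rank at least $k$.

For $u,v\in U$, the rule $x_ix_j\mapsto u_iv_j+u_jv_i$, where $i\ne j$, defines
an equivariant map on the span of the square-free quadratic monomials. Its
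restriction to $W_{14}$ is
\[
(x_i-x_j)(x_k-x_l)\longmapsto u_{ij}v_{kl}+u_{kl}v_{ij}.
\]
This gives a linear map $U\otimes U\to\Hom_A(W_{14},R_2)$. If it killed a
non-zero tensor $u\otimes v$, then in the field of fractions of $R$ we would have
\[
\frac{u_{12}}{v_{12}}=-\frac{u_{34}}{v_{34}}=\frac{u_{56}}{v_{56}}
=-\frac{u_{12}}{v_{12}},
\]
which is absurd. The tensors $u\otimes v$ form a closed cone of dimension $2b-1$.
Hence $W_{14}$ occurs in $R_2$ at least $2b-1$ times.

Next, define a linear map
$\operatorname{S}^2U\oplus(U\otimes T)\to\Hom_A(W,R_2)$ by sending $uv$ and
$u\otimes t$ to the homomorphisms
\[
x_i-x_j\longmapsto u_iv_i-u_jv_j
\qquad\text{and}\qquad
x_i-x_j\longmapsto u_{ij}t,
\]
respectively. The image of a non-zero element $\lambda u^2+u\otimes t$, where
$\lambda\in\CC$, takes $x_1-x_2$ to
\[
u_{12}\bigl(\lambda(u_1+u_2)+t\bigr)\ne 0.
\]
These elements form the cone over a $\PP^a$-bundle over $\PP(U)$, which is closed
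and has dimension $a+b$. Hence $W$ occurs in $R_2$ at least $a+b$ times.

Since $N=a+6b$, we conclude that
\[
\dim R_2\ge 14(2b-1)+6(a+b)=(5N-10)+a+4(b-1).\qedhere
\]
\end{proof}

Before applying this, note that $X_6'$ is indeed smooth. The Jacobian matrix of
$p_1,p_2,p_3$ drops rank only where the $x_i$ take at most two values. A non-zero
vector of this kind with $p_1=0$ is proportional to a real vector, so $p_2\ne 0$
there. Being a smooth complete intersection, $X_6'$ is irreducible of degree~$6$.

\begin{proposition}
\label{prop:small}
Let $G$ act faithfully on a Fano threefold $X$ with $-K_X^3<22$. Then $X$ is
equivariantly isomorphic to $X_6'$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:Gor} and \eqref{eq:RR}, the representation
$V=H^0(X,-K_X)$ is faithful of dimension $N\le 13$. Let $R$ be the homogeneous
coordinate ring of the anticanonical image of $X$. Then
$\dim R_2\le h^0(-2K_X)=5N-10$, and Lemma~\ref{lem:count} gives $N=6$. Thus $V$
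is $W$ or $W\otimes\sgn$, and in both cases $\PP(V^\vee)=\PP(W^\vee)$ as a
$G$-variety. So $R=S/I$, where $S=\CC[x_1,\dots,x_7]/(p_1)$ and $I$ is an
invariant prime ideal with $I_1=0$. By \eqref{eq:RR},
\[
\dim I_2\ge 21-20=1,\qquad \dim I_3\ge 56-49=7.
\]

We now use a device of Chevalley \cite{Chevalley}. If $f\in I_m$ and
$\tau=(i\,j)$, then $f-\tau f=(x_i-x_j)h$ for some $h$, and $h\in I_{m-1}$
because $I$ is prime. For $m=2$ this shows that $I_2$ consists of invariants, so
$I_2=\CC p_2$. For $m=3$ it shows that $G$ acts trivially on the non-zero space
$I_3/p_2S_1$. By complete reducibility $I_3$ contains a non-zero invariant, so
$p_3\in I$.

Therefore the anticanonical morphism is a finite equivariant map $X\to X_6'$.
Since $-K_X^3=6=\deg X_6'$, it is birational. Since $X_6'$ is smooth, it is an
isomorphism.
\end{proof}

\section{Proof of Proposition~\ref{main}}
Let $n\ge 7$, and let $X\to Z$ be a three-dimensional $\Sym_n$-Mori fiber space
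with rationally connected base. We regard $G$ as a subgroup of $\Sym_n$. By
Lemma~\ref{lem:fibration}, $Z$ is a point. So $X$ is a Fano threefold with
$\rk\Pic(X)^{\Sym_n}=1$, and it is Gorenstein by Corollary~\ref{cor:Gor}.

\begin{lemma}
\label{lem:degree}
We have $-K_X^3<22$.
\end{lemma}

\begin{proof}
Suppose not. Let $X_t$ be as in Theorem~\ref{thm:smoothing}, with $X_t=X$ if $X$
is smooth, and apply Theorem~\ref{thm:list} to $X_t$. In the cases
\ref{list:rho} and \ref{list:22}, the bound \eqref{eq:Sing} gives
$|\Sing(X)|\le 20$. In these two cases $X$ is therefore smooth by
Lemma~\ref{lem:fixed}, and $X=X_t$.

\par\medskip\noindent
\textbf{Case \ref{list:index}.}
Let $H$ be the ample generator of $\Pic(X)$. By Riemann--Roch and vanishing,
$M:=h^0(H)$ is the same as on $X_t$, so $M\le 7$. By Theorem~\ref{thm:Bs} and
Lemma~\ref{lem:groups}\ref{groups:lift}, the system $|H|$ embeds $X$
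equivariantly in the projectivization of a faithful representation of $G$.
Lemma~\ref{lem:count} gives $M\ge 6$ and $h^0(2H)\ge 5M-10$. The first inequality
forces $X_t$ to be a del Pezzo threefold, so $-K_X=2H$ and $H^3=M-2$. But then
\eqref{eq:RR} gives $h^0(2H)=4M-5<5M-10$.

\par\medskip\noindent
\textbf{Case \ref{list:blowup}.}
Let $L\in\Pic(X)$ correspond to the pull-back of a plane. Then
$K_X^2\cdot L=16-6=10$. Since $\rho(X)=2$, the group $\Alt_n$ acts trivially on
$\Pic(X)$. So for a transposition $\tau$, the class $L+\tau L$ is
$\Sym_n$-invariant. It is therefore an integral multiple of the primitive class
$K_X$. But $K_X^2\cdot(L+\tau L)=20$ is not divisible by $22$.

\par\medskip\noindent
\textbf{Case \ref{list:rho}.}
If $\rho(X)\ge 6$, the projection to the del Pezzo surface is the only extremal
contraction of fiber type. It is then $A$-equivariant, contrary to
Lemma~\ref{lem:fibration}. So $\rho(X)\le 5$, and $A$ acts trivially on
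$\Pic(X)$. Any extremal contraction $X\to\bar X$ is then $A$-equivariant, hence
birational by Lemma~\ref{lem:fibration}. By \cite{Mori}, the threefold $\bar X$
is terminal, and the image of the exceptional divisor is a point or a smooth
curve. In the latter case $\bar X$ is smooth and $X$ is the blowup of this curve,
so its genus is at most $h^{1,2}(X)\le 5$. The group $A$, of order $2520$, acts
trivially on such a curve: this is clear in genus $0$ and $1$, and follows from
the Hurwitz bound otherwise. Thus $A$ has a fixed point on $\bar X$, contrary to
Lemma~\ref{lem:fixed}.

\par\medskip\noindent
\textbf{Case \ref{list:22}.}
By Lemma~\ref{lem:count} and \eqref{eq:RR}, the $14$-dimensional representation
$H^0(X,-K_X)$ of $G$ is irreducible. A $7$-cycle $\sigma$ has trace $0$ on it, so
every seventh root of unity is an eigenvalue of multiplicity $2$. Thus the fixed
locus of $\sigma$ in $\PP^{13}$ consists of seven disjoint lines
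$\ell_0,\dots,\ell_6$, where $\ell_0$ corresponds to the eigenvalue $1$. Since
$\sigma$ is conjugate in $G$ to all its non-trivial powers, the normalizer of
$\langle\sigma\rangle$ permutes $\ell_1,\dots,\ell_6$ transitively. Let $e_i$ be
the topological Euler characteristic of $X\cap\ell_i$. The space $H^*(X,\QQ)$ is
spanned by the powers of $K_X$, so the Lefschetz fixed point formula reads
\[
e_0+6e_1=4.
\]
But $X$ is an intersection of quadrics, so $X\cap\ell_i$ is a line or has at most
two points. Hence $e_0,e_1\in\{0,1,2\}$, a contradiction.
\end{proof}

By Lemma~\ref{lem:degree} and Proposition~\ref{prop:small}, the threefold $X$ is
$G$-equivariantly isomorphic to $X_6'$. In particular, $-K_X$ is very ample and
$\Sym_n$ acts faithfully on the six-dimensional space $H^0(X,-K_X)$. So $n=7$ by
Lemma~\ref{lem:groups}\ref{groups:min}.

Finally, let $\Sym_n\subset\Bir(Y)$, where $Y$ is a rationally connected
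threefold and $n\ge 7$. Regularization, equivariant resolution and the
equivariant minimal model program give an equivariant birational map from $Y$ to
an $\Sym_n$-Mori fiber space (see \cite{P:MMP}). Its base is rationally
connected, so the above applies. This proves \ref{main:a} and~\ref{main:b}.\qed

\end{document}
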